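# Universality of correlated covariance matrices at the origin

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the eigenvalues closest to the origin of $X_1X_2^*$, where $X_1,X_2$ are $N\times(N+\nu)$ random matrices with correlation $\tau\in[0,1]$ and $\nu$ is fixed. These eigenvalues are the squares of the smallest Dirac eigenvalues in the random matrix theory of Quantum Chromodynamics (QCD) with a chemical potential.

We first prove that their limiting point process does not depend on the distribution of the entries. The entries may be real or complex, need no density, and match only two Gaussian moments. The parameter $\tau$ may depend on $N$ in any way. In the complex case the limits are Osborn's non-Hermitian Bessel processes.

We then prove that, at weak non-Hermiticity, Stephanov's model with a deterministic chemical potential has the same limit. Finally, in the same regime, we extend the universality and the equivalence of the two models to ensembles with dynamical quarks, whose weight is not positive.

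## 1. Introduction

### 1.1 Correlated covariance matrices and the Dirac spectrum

The non-zero eigenvalues of the Dirac matrix
$$\begin{pmatrix}0&X_1\\X_2^*&0\end{pmatrix}$$
are the square roots of those of $X_1X_2^*$. For $X_1=X_2$ this matrix is Hermitian, and the origin is the hard edge of the Marchenko–Pastur law. A chemical potential makes $X_1$ and $X_2$ different and moves the eigenvalues into the complex plane. Stephanov [18] took $X_1-X_2$ to be a multiple of the identity. Osborn [14] took it to be Gaussian, which makes the model solvable.

The eigenvalues that are compared with QCD are the few closest to the origin. This comparison presupposes that their law is universal. It should depend neither on the Gaussian distribution nor on the way the chemical potential is introduced.

### 1.2 Discussion about the new results

Kafetzopoulos [9] obtained a local law for $X_1X_2^*$ with general entries. It gives the eigenvalue density on mesoscopic scales, away from the origin and the boundary. The origin is listed there as an open direction.

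We work at the origin and on the scale of individual eigenvalues. Theorem 4.1 removes the Gaussian assumption in every regime of $\tau$. Theorem 4.2 shows that a bounded deterministic chemical potential enters the limit only through its Hilbert–Schmidt norm. Theorem 4.3 treats dynamical quarks.

We use neither Hermitization nor a local law. We reveal the rows of $X_1$ and $X_2$ one at a time and follow the relative position of their kernels. The main new tool is an exact recursion for a $2\times2$ block matrix $Z$ of analytic functions. Its leading nonlinear term has mean zero because $Z^2=0$. This lets us continue the recursion until only a bounded number of rows remain, and the central limit theorem applies to those rows.

## 2. The random matrix model

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Fix an integer $\nu\ge0$ and put $M=N+\nu$. Let $P,Q$ be $N\times M$ matrices over $\mathbb F$ whose entries are all independent. We assume the following about every entry $\omega$:

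- $\mathbb E\omega=0$ and $\mathbb E|\omega|^2=1$. If $\beta=2$, then also $\mathbb E\omega^2=0$.
- $\mathbb E|\omega|^q\le\mu_q$ for every $q$, where $\mu_q$ does not depend on $N$ or on the entry.

The entries need not be identically distributed. For $\tau=\tau_N\in[0,1]$ we set
$$X_{1}=\sqrt{\tfrac{1+\tau}2}\,P+\sqrt{\tfrac{1-\tau}2}\,Q,\qquad X_{2}=\sqrt{\tfrac{1+\tau}2}\,P-\sqrt{\tfrac{1-\tau}2}\,Q,\qquad \varepsilon=1-\tau^2.\tag{2.1}$$
These are $\sqrt N$ times the matrices of [9].

Let $z_1,\dots,z_N$ be the eigenvalues of $X_1X_2^*$. When $N\varepsilon\to a\in[0,\infty]$ we define
$$\Xi_N=\sum_j\delta_{Nz_j}\quad\text{if }a<\infty,\qquad\qquad \Xi_N=\sum_j\delta_{z_j/\varepsilon}\quad\text{if }a=\infty.$$
The first case is *weak* non-Hermiticity. The second is *strong* non-Hermiticity, and it includes every fixed $\tau<1$. Point configurations carry the vague topology.

## 3. Previous results on the local statistics

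For complex Gaussian entries and $\tau<1$, the eigenvalues form a determinantal process [14], see also [2, Section 2]. Its kernel with respect to Lebesgue measure is
$$\frac{2\sqrt{\varpi(z)\varpi(z')}}{\pi\varepsilon}\sum_{j=0}^{N-1}\frac{j!\,\tau^{2j}}{(j+\nu)!}L_j^\nu\Big(\frac z\tau\Big)L_j^\nu\Big(\frac{\bar z'}\tau\Big),\qquad \varpi(z)=|z|^\nu K_\nu\Big(\frac{2|z|}\varepsilon\Big)e^{2\tau\operatorname{Re}z/\varepsilon}.\tag{3.1}$$
Write $j_\nu(x)=\sum_k(-x)^k/(k!(k+\nu)!)$. The limits of (3.1) at the origin are
$$\mathsf K_a(w,w')=\frac2{\pi a}\sqrt{|ww'|^\nu K_\nu\big(\tfrac{2|w|}a\big)K_\nu\big(\tfrac{2|w'|}a\big)}\;e^{\operatorname{Re}(w+w')/a}\int_0^1e^{-at}t^\nu j_\nu(tw)j_\nu(t\bar w')\,dt$$
for $0<a<\infty$, and
$$\mathsf K_\infty(w,w')=\frac2\pi\sqrt{|ww'|^\nu K_\nu(2|w|)K_\nu(2|w'|)}\;j_\nu(-w\bar w').$$
The real Gaussian model is solved in [4], and other Gaussian scaling limits are treated in [2, 5].

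The density at weak non-Hermiticity was also derived from the chiral effective theory by the replica method [17]. Dynamical quarks are treated in [3, 14]. Akemann [1] matched the partition function of Stephanov's model with that of a related eigenvalue model. We know of no proof that the eigenvalue processes of Stephanov and Osborn coincide, nor of universality at the origin for $0<\tau<1$.

For general entries and $\tau=1$, hard-edge universality is due to Tao and Vu [19]. We borrow their idea of restricting the last rows to the kernel of the others. Vianna [20] treated ratios of two independent matrices by expanding a determinant into orthogonal minors in the singular basis. We use expansions of this kind in Sections 7 and 9. The independence needed there fails for $X_1$ and $X_2$.

Universality of other non-Hermitian statistics is known in several settings:

- for one i.i.d. matrix, at the edge [6] and in the bulk [7, 12];
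- for weakly non-Hermitian Wigner matrices with smooth entries, in the bulk [15];
- for independent products away from the origin, under four matching moments [10].

We will use the following result of Ramírez and Rider [16].

**Theorem 3.1.** *Fix $b>-1$. Consider $n$ points in $(0,\infty)$ with density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\beta(b+1)/2-1}e^{-\beta x_i/2}$. Any fixed number of the smallest points, multiplied by $n$, converge jointly in distribution to almost surely positive limits $\mathfrak s_1^2\le\mathfrak s_2^2\le\cdots$.*

## 4. Main theorems

**Theorem 4.1 (Universality at the origin).** *Let $N(1-\tau_N^2)\to a\in[0,\infty]$. Then $\Xi_N$ converges in distribution to a point process $\Xi_{\beta,\nu,a}$ which depends only on $\beta$, $\nu$ and $a$. For $\beta=2$ and $a>0$ it is determinantal with kernel $\mathsf K_a$. For $a=0$ it is the hard-edge process of Theorem 3.1 with $b=\nu$.*

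Every sequence $\tau_N$ has a subsequence to which the theorem applies. Hence, on the scale $1-\tau^2+N^{-1}$, the general and the Gaussian model agree asymptotically, uniformly in $\tau\in[0,1]$.

**Theorem 4.2 (Deterministic chemical potential).** *Suppose that the entries of $P$ are also identically distributed and symmetric. Let $E$ be a deterministic $N\times M$ matrix over $\mathbb F$ with*
$$\sup_N\|E\|_{op}<\infty,\qquad \frac4N\operatorname{Tr}EE^*\to a.$$
*Replace (2.1) by $X_1=P+E$ and $X_2=P-E$. Then $\Xi_N=\sum_j\delta_{Nz_j}$ converges in distribution to $\Xi_{\beta,\nu,a}$.*

Stephanov's model is the case where $P$ is Gaussian and $E$ is a multiple of the rectangular identity.

Dynamical quarks with masses $m_1,\dots,m_p\ge0$ are described by the weight
$$\mathcal W_N=\prod_{f=1}^p\det\big(X_1X_2^*+m_f^2/N\big),$$
which is in general not positive.

**Theorem 4.3 (Dynamical quarks).** *Let $a<\infty$. Consider the model of Theorem 4.1, or that of Theorem 4.2 with Gaussian $P$. Then $\mathbb E\mathcal W_N\ne0$ for large $N$. For every bounded continuous function $\Phi$ of a point configuration,*
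$$\frac{\mathbb E[\Phi(\Xi_N)\mathcal W_N]}{\mathbb E\mathcal W_N}$$
*converges. The limit depends only on $\Phi,\beta,\nu,a$ and the masses, and is the same for both models.*

The proofs have three ingredients:

1. estimates on the least singular values of one matrix (Section 6);
2. an expansion in minors, which settles $a<\infty$ (Section 7);
3. the stability of the row recursion for $a=\infty$ (Section 8).

They are combined in Section 9.

## 5. Preliminaries

We write $\|\cdot\|$ for the Euclidean or Hilbert–Schmidt norm, and $[K]=\{1,\dots,K\}$. Constants do not depend on $N$, on $\tau$ or on the index $n$ below.

### 5.1 Revealing the rows

Let $X$ be one of $P,X_1,X_2$. For $\nu\le n\le M$, let $A$ consist of the first $M-n$ rows of $X$, and let $B$ consist of the remaining $n-\nu$ rows. Let $\Pi$ be the orthogonal projection onto $\ker A$, and let $A^+$ be the pseudoinverse of $A$.

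The first $M-n$ rows of $P$ and $Q$ generate a $\sigma$-algebra $\mathcal F_n$, with conditional expectation $\mathbb E_n$. Time runs downwards from $n=M$, and a prime denotes the value at $n-1$.

Let $x$ be the first row of $B$, and put $\xi=\Pi x^*$ and $d=\|\xi\|^2$. If $A$ has full rank and $d>0$, then
$$\Pi'=\Pi-\frac{\xi\xi^*}d,\qquad (A')^+=[A^+,0]+\frac{\xi\eta}d,\qquad \eta=[-xA^+,1].\tag{5.1}$$
We choose an $\mathcal F_n$-measurable $M\times n$ isometry $V$ over $\mathbb F$ with $VV^*=\Pi$, and put $\Gamma=BV$. A subscript $1$ or $2$ on these objects refers to $X_1$ or $X_2$.

Our large parameter is $n$. An event holds *with high probability* if it fails with probability at most $C_Dn^{-D}$ for every $D$, uniformly in $N$. By the union bound, it then holds with high probability for all indices $k\ge n$ simultaneously.

We write $Y\prec b$, or $Y=O_\prec(b)$, if $\|Y\|\le n^\delta b$ with high probability for each $\delta>0$. For $\mathcal F_n$-measurable $b$, we write $Y=O_*(b)$ if $\mathbb E_n\|Y\|^q\le C_qb^q$ for all $q$. This implies $Y\prec b$.

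For martingale differences with values in a Hilbert space and $q\ge2$, Burkholder's inequality gives
$$\Big\|\sum\zeta_k\Big\|_{L^q}^2\le C_q\sum\|\zeta_k\|_{L^q}^2.\tag{5.2}$$
Let $\omega$ be a row vector of unrevealed entries. Let $S$ be an $\mathcal F_n$-measurable matrix, whose entries may lie in a Hilbert space. One or two applications of (5.2) give
$$\omega S=O_*(\|S\|),\qquad \omega S\omega^*=\operatorname{Tr}S+O_*(\|S\|),\tag{5.3}$$
and also $\omega S\omega^T=O_*(\|S\|)$ if $\beta=2$. In particular,
$$x_1Sx_2^*=\tau\operatorname{Tr}S+O_*(\|S\|).$$

As long as $A$ has full rank, we have $d=n+O_*(\sqrt n)$. Therefore $A$ has full rank with high probability. All one-step formulas are understood on this event, and martingale increments are set to zero outside it.

### 5.2 Two lemmas

Suppose that $\zeta_k$ is $\mathcal F_{k-1}$-measurable, $\mathbb E_k\zeta_k=0$ and $\zeta_k=O_*(1)$. Applying (5.2) to the sums over $k>n$ and taking differences, we get
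$$\max_{l>n}\Big|\sum_{k=n+1}^l\frac{\zeta_k}k\Big|\prec n^{-1/2}.\tag{5.4}$$

**Lemma 5.1 (Linear recursions).** *Suppose that*
$$\chi_{n-1}=\Big(1+\frac{\psi_n}n+O_\prec(n^{-3/2})\Big)\chi_n+\rho_n,$$
*where $\psi_n=O_*(1)$ is $\mathcal F_{n-1}$-measurable and $\mathbb E_n\psi_n=\kappa+O(n^{-1/2})$ for a constant $\kappa$. Then for $l\ge n$,*
$$n^\kappa\chi_n=\big(1+O_\prec(n^{-1/2})\big)l^\kappa\chi_l+\sum_{k=n+1}^l\big(1+O_\prec(n^{-1/2})\big)k^\kappa\rho_k,$$
*with errors uniform in $k$ and $l$.*

*Proof.* The logarithm of the $k$-th multiplier is
$$\kappa\log\frac k{k-1}+\frac{\psi_k-\mathbb E_k\psi_k}k+O_\prec(k^{-3/2}).$$
Iterate the recursion and use (5.4). ∎

**Lemma 5.2 (Decoupling).** *Let $\omega$ be a row vector of independent entries as in Section 2, with length depending on $N$. Consider a fixed number of forms $\omega v$, $\omega b$ and $\omega S\omega^*$ with deterministic coefficients, each $v$ having entries in $\mathbb F$. Assume that $\|v\|,\|b\|,\|S\|$ and $|\operatorname{Tr}S|$ are bounded, and that*
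$$\|v\|_\infty+|v^*b|+\|Sv\|+\|S^*v\|\to0,\qquad \lim_{k\to\infty}\limsup_{N\to\infty}\min_{\operatorname{rank}S'\le k}\|S-S'\|=0.$$
*In every joint subsequential limit, the variables $\omega v$ are jointly Gaussian and independent of the other forms.*

*Proof.* Remove the singular values of $S$ below $\delta$. By (5.3) and the last assumption, this changes $\omega S\omega^*$ by a constant and by a variable which is small in $L^2$ when $\delta$ is small. What remains is a polynomial in boundedly many forms $\omega b$ and their conjugates. Here each $b$ is a singular vector of $S$, so $|v^*b|\le(\|Sv\|+\|S^*v\|)/\delta\to0$. It therefore suffices to treat linear forms.

Choose $\delta_N\to0$ with $\|v\|_\infty/\delta_N\to0$. There are $O(\delta_N^{-2})$ coordinates at which some $b$ exceeds $\delta_N$ in modulus. They contribute $o(1)$ to $\omega v$ and to $v^*b$.

The sums over the other coordinates are independent of these, and are asymptotically Gaussian by Lindeberg's theorem. In this Gaussian limit the $v$-sums are uncorrelated with the $b$-sums. ∎

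## 6. The least singular values of one matrix

Put $H=(AA^*)^{-1}=(A^+)^*A^+$.

**Lemma 6.1 (Kernel and pseudoinverse).** *Uniformly in $j$,*
$$\Pi_{jj}=\frac nM\big(1+O_\prec(n^{-1/2})\big),\qquad \operatorname{Tr}H=\frac{M-n}n\big(1+O_\prec(n^{-1/2})\big),\qquad \|H\|_{op}\prec\frac M{n^2}.$$
*If $\beta=2$, then also $\|\bar\Pi\Pi\|^2\prec n^2/M$.*

*Proof.* We have $\Pi_{jj}'=\Pi_{jj}-|x\Pi e_j|^2/d$. Lemma 5.1 with $\kappa=-1$ gives the first claim.

For $t=\|\bar\Pi\Pi\|^2$ we have
$$t'=t-\frac{2\|\bar\Pi\xi\|^2}d+\frac{|\xi^T\xi|^2}{d^2},\qquad \xi^T\xi=O_*(\sqrt t).$$
Lemma 5.1 with $\kappa=-2$ gives the last claim.

By (5.1), $H'=(H\oplus0)+\eta^*\eta/d$. Hence $\operatorname{Tr}H'=\operatorname{Tr}H+\|xA^+\|^2/d+1/d$. Lemma 5.1 with $\kappa=1$ and $\rho=1/d$ gives the second claim.

We now show by induction on $k$ that $\operatorname{Tr}H^k\prec n(M/n^2)^k$. For $k\ge2$, expand $\operatorname{Tr}(H')^k$. The term which is linear in $\eta^*\eta$ is $k\|xA^+H^{(k-1)/2}\|^2/d$, and its numerator has mean $k\operatorname{Tr}H^k$.

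Each higher term is a product of at least two factors $\eta(H\oplus0)^{k_i-1}\eta^*/d$ with $\sum k_i=k$. By the induction hypothesis, these terms are $O_\prec((M/n^2)^k)$. Lemma 5.1 with $\kappa=k$ completes the induction. Since $k$ is arbitrary, the bound on $\|H\|_{op}$ follows. ∎

Call an event *negligible* if its probability is $O(N^{-D})$ for every $D$. The projections decrease as rows are added. So, outside a negligible event,
$$\max_j\Pi_{jj}\le3\max(n,\sqrt N)/M\qquad\text{for all }n.\tag{6.1}$$

For Theorem 4.3 we need a change of measure. Put $\Delta=\det PP^*$. For an integer $p\ge0$, let $\mathbb P_p$ have density $\Delta^p/\mathbb E\Delta^p$ with respect to $\mathbb P$. Theorems 4.1 and 4.2 use only $\mathbb P_0=\mathbb P$.

**Lemma 6.2 (Change of measure).** *We have $\|\Delta\|_{L^q}\le N^{C_q}\mathbb E\Delta$ for $N\ge2$. Negligible events remain negligible under $\mathbb P_p$, and Lemma 6.1 holds for $P$ under $\mathbb P_p$.*

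*Proof.* The determinant $\Delta$ is the product of the successive values of $d$, so $\mathbb E\Delta=\prod_{\nu<n\le M}n$. When $A$ has full rank, the binomial expansion gives
$$c_n:=\mathbb E_nd^p=n^p\Big(1+\binom p2\frac{\operatorname{Var}_nd}{n^2}+O(n^{-3/2})\Big),\qquad \operatorname{Var}_nd=\frac{2n}\beta+O\Big(\sum_j\Pi_{jj}^2\Big).$$
Together with Jensen's inequality, this shows $1\le c_n/n^p\le1+C/n$. The first claim follows, and the second follows from it by Cauchy–Schwarz.

Let $\mathbb Q$ be the law under which each new row of $P$ has conditional density $d^p/c_n$ with respect to its original law. Since $d\mathbb Q/d\mathbb P\le(\Delta/\mathbb E\Delta)^p$, negligible events remain negligible under $\mathbb Q$.

We have $d^p/c_n=1+O_*(n^{-1/2})$. So a variable which is $O_*(1)$ remains so under $\mathbb Q$, and its conditional mean changes by $O(n^{-1/2})$. Lemma 5.1 allows this error. The proof of Lemma 6.1 therefore applies under $\mathbb Q$.

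On the event (6.1), $\sum_nn^{-2}\sum_j\Pi_{jj}^2\le C$. Hence $d\mathbb P_p/d\mathbb Q=\prod_nc_n/\mathbb E\Delta^p$ is within a constant factor of a deterministic number on this event. The event has probability tending to one under both measures, so that number is bounded. Thus $\mathbb P_p\le C\mathbb Q$ outside a negligible event. ∎

Let $s_1\le\dots\le s_N$ be the singular values of $\sqrt NP$. Let $u_i,v_i$ be the left and right singular vectors, chosen over $\mathbb F$. Complete the $v_i$ to an orthonormal basis by kernel vectors $v_i$ indexed by $i\in O=\{1-\nu,\dots,0\}$. For a set $L$ write $s_L=\prod_{i\in L}s_i$.

**Proposition 6.3 (Hard edge).** *The following hold under $\mathbb P_p$.*

1. *For each $K$, $(s_i)_{i\le K}$ converges in distribution to $(\mathfrak s_i)_{i\le K}$ from Theorem 3.1, with $b=\nu+2p/\beta$.*
2. *For each $C_0$, the sum*
$$\mathcal S=\sum_{L\subset[N]}C_0^{|L|}\,|L|!\,s_L^{-2}\tag{6.2}$$
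*is tight. Its part with $L\not\subset[K]$ tends to zero in probability as $N\to\infty$ and then $K\to\infty$. The corresponding series for $(\mathfrak s_i)$ converges almost surely.*
3. *For fixed $i,j$, we have $\|u_i\|_\infty,\|v_j\|_\infty\le N^{-0.3}$ with probability tending to one. If $\beta=2$, then $v_i^Tv_j\to0$ in probability.*

*Proof.* Interlacing gives $s_{n+1}^2\ge N/\|H\|_{op}$. Hence
$$s_n\ge n^{0.9}\quad\text{with high probability}.\tag{6.3}$$

(1) The block version of (5.1) gives
$$(PP^*)^{-1}=(H\oplus0)+W^*(\Gamma\Gamma^*)^{-1}W,\qquad W=[-BA^+,I].$$
Up to an error $\|H\|_{op}/N\prec n^{-2}$, the numbers $s_1^{-2},\dots,s_K^{-2}$ are therefore the largest eigenvalues of $\Lambda^{1/2}\Omega\Lambda^{1/2}$, where
$$\Lambda=(n\Gamma\Gamma^*)^{-1},\qquad \Omega=\frac nNI+BSB^*,\qquad S=\frac nNA^+(A^+)^*.$$
Fix $n$, and condition on a realization of $A$ satisfying (6.1) and the estimates of Lemma 6.1. Then $SV=0$. For large $N$, both $|\operatorname{Tr}S-1|$ and $\|S\|$ are $O(n^{-1/3})$.

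As $S\ge0$ has bounded trace, it satisfies the rank condition of Lemma 5.2. So in every subsequential limit $N\to\infty$ under $\mathbb P$, the matrix $\Gamma$ is standard Gaussian and independent of $\Omega$.

Under $\mathbb P_p$, the conditional law of $B$ is weighted by $\det(\Gamma\Gamma^*)^p$. This weight has bounded moments and depends only on $\Gamma$. Hence the limits of $\Gamma$ and $\Omega$ are still independent, and the limiting law of $\Omega$ is unchanged. The eigenvalues of $\Gamma\Gamma^*$ have the density of Theorem 3.1, with $b=\nu+2p/\beta$.

For unit vectors $e,e'$, (5.3) gives $\mathbb E|e^*(\Omega-I)e'|^2=O(n^{-2/3})$. Working in an eigenbasis of $\Lambda$, we obtain for the limiting variables
$$\mathbb E\big[\|\Lambda^{1/2}(\Omega-I)\Lambda^{1/2}\|^2\,\big|\,\Gamma\big]\le Cn^{-2/3}(\operatorname{Tr}\Lambda)^2.$$
The trace of $\Lambda$ is tight, by Theorem 3.1 and by (6.3) for Gaussian matrices. Letting $n\to\infty$ proves (1).

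(2) By (1) and (6.3), the sum $\theta=\sum_is_i^{-4/3}$ is tight, and $\sum_{i>K}s_i^{-2}\to0$ in the stated sense. Moreover,
$$\sum_{|L|=k}s_L^{-2}\le\Big(\frac{\theta^k}{k!}\Big)^{3/2},\qquad \sum_{|L|=k,\ L\not\subset[K]}s_L^{-2}\le\Big(\sum_{i>K}s_i^{-2}\Big)\sum_{|L|=k-1}s_L^{-2}.$$
These bounds give the claims on $\mathcal S$. They apply to $(\mathfrak s_i)$ too, since (6.3) passes to the limit.

(3) Take $n=\lceil N^{1/3}\rceil$ and write $v_j=\Pi v_j+A^+Av_j$. By Lemma 6.1, the coordinates of the first term are $O(N^{-1/3})$. By Lemma 6.1 and (1), the second term has norm at most $N^{-0.32}$ with probability tending to one. Also
$$|(\Pi v_i)^T\Pi v_j|\le\|\bar\Pi\Pi\|\prec N^{-1/6}.$$
For $u_i$, apply the same argument to the first $N-n$ rows of $P^*$. The estimates on those rows fail only on a negligible event, so they also hold under $\mathbb P_p$. ∎

## 7. Weak non-Hermiticity

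In this section $a<\infty$. In the model (2.1),
$$X_1X_2^*=\frac{1+\tau}2(P+E)(P-E)^*,\qquad E=\sqrt{\frac{1-\tau}{1+\tau}}\,Q.$$
In the model of Theorem 4.2, we replace $E$ by $SES'$, where $S,S'$ are independent uniform signed permutation matrices. The law of $P$ is invariant under signed permutations of rows and columns. So this does not change the joint law of the eigenvalues and of the singular values of $P$.

In both cases, put $\widehat E_{ij}=\sqrt N\,u_i^*Ev_j$. The *$K$-corner* consists of the rows $[K]$ and the columns $O\cup[K]$.

**Lemma 7.1.** *Conditionally on $P$, the minors of $\widehat E$ of all orders are orthogonal in $L^2$. A minor of order $k$ has second moment at most $C^kk!$.*

*The conditional law of the $K$-corner converges, in $\mathbb P_p$-probability, to that of $\frac{\sqrt a}2G$, where $G$ has independent standard Gaussian entries in $\mathbb F$.*

*Proof.* The minors of $Q$ are orthogonal, and those of order $k$ have second moment $k!$. The minors of $\sqrt NSES'$ are orthogonal because of the signs. Those of order $k$ have second moment
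$$\frac{N^k\|\wedge^kE\|^2}{\binom Nk\binom Mk}\le\|E\|_{op}^{2k}\,k^k.$$
Passing to the singular bases acts unitarily on the minors of each order. This proves the first part.

For the model (2.1), the second part follows from Lindeberg's theorem and Proposition 6.3(3), since $N(1-\tau)/(1+\tau)\to a/4$.

For deterministic $E$ we use the following elementary fact. If $\pi$ is a uniform permutation of $[N]$, then $\sum_kf_kg_{\pi(k)}$ has mean $(\sum f_k)(\sum g_k)/N$ and variance at most $\|f\|^2\|g\|^2/(N-1)$.

Put $b_i=\sqrt N\,u_i^*SE$. By Hoeffding's inequality, $\|b_i\|_\infty\le N^{0.21}$ with probability tending to one. Consider
$$b_ib_{i'}^*/N=u_i^*SEE^*S^*u_{i'}.$$
Its off-diagonal part has second moment $O(N^{-0.6})$. Its diagonal part has mean $\delta_{ii'}\|E\|^2/N$ and variance $O(N^{-0.6})$. Hence $b_ib_{i'}^*/N\to\delta_{ii'}a/4$ in probability.

Now condition on $S$ and on the permutation $\pi$ in $S'$. The variables $b_iS'v_j$ are sums of independent signs, with coefficients at most $N^{-0.09}$. Their covariances are permutation sums as above. As functions of $\pi$, these have mean $(b_ib_{i'}^*)\delta_{jj'}/M$ and variance $O(N^{0.42-0.6})$.

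If $\beta=2$, the second moments without conjugation obey the same variance bound, and have mean $(b_ib_{i'}^T)(v_j^Tv_{j'})/M\to0$. Lindeberg's theorem concludes the proof. ∎

**Proposition 7.2 (Limit of the characteristic polynomial).** *Under $\mathbb P_p$, the function*
$$F_N(w)=\Delta^{-1}\det\big((P+E)(P-E)^*-w/N\big)$$
*converges in distribution, locally uniformly, to a random entire function $F$. The law of $F$ depends only on $\beta,\nu,a,p$, and $F(0)\ne0$ almost surely.*

*Proof.* Let $\Sigma=[0,\operatorname{diag}(s_i)]$, with the columns in $O$ placed first. For $I\subset[N]$ and $J\subset O\cup[N]$ with $|J|=|I|+\nu$, put
$$\Psi^\pm_{IJ}=s_{[N]}^{-1}\det(\Sigma\pm\widehat E)[I^c,J^c].$$
The Cauchy–Binet formula and expansion in the entries of $\Sigma$ give
$$F_N(w)=\sum_{I,J}(-w)^{|I|}\Psi^+_{IJ}\overline{\Psi^-_{IJ}},\qquad \Psi^\pm_{IJ}=\sum_L\epsilon_{IJL}\,s_L^{-1}\det(\pm\widehat E)[L\setminus I,(O\cup L)\setminus J].\tag{7.1}$$
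Here the $\epsilon_{IJL}$ are signs, and $L\subset[N]$ ranges over the sets with $I\subset L$ and $J\subset O\cup L$.

Fix $r\ge1$ and use the Hilbert norm $\|\Psi\|_r^2=\sum r^{|I|}|\Psi_{IJ}|^2$. For $|w|\le r$, the first formula in (7.1) is a sesquilinear form of norm at most one.

For fixed $I,J$, the terms of the second sum are orthogonal. Each $L$ occurs for at most $2^\nu4^{|L|}$ pairs $(I,J)$. Hence, for a suitable $C_0$ in (6.2),
$$\mathbb E\big[\|\Psi^\pm\|_r^2\,\big|\,P\big]\le2^\nu\mathcal S.\tag{7.2}$$
In the same way, the terms with $L\not\subset[K]$ are controlled by the corresponding part of $\mathcal S$.

Keeping only $L\subset[K]$ replaces $F_N$ by
$$s_{[K]}^{-2}\det\big((\Sigma_K+\widehat E_K)(\Sigma_K-\widehat E_K)^*-w\big),$$
where the subscript denotes the $K$-corner. By Proposition 6.3 and Lemma 7.1, this converges to the same expression built from $(\mathfrak s_i)$ and an independent array $\frac{\sqrt a}2G$. The tail bound applies to these limiting expressions too. They therefore converge in probability as $K\to\infty$. Their limit $F$ is the limit in distribution of $F_N$.

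It remains to show that $F(0)\ne0$. Condition on $(\mathfrak s_i)$. The limiting vectors $\Psi^\pm$ are affine in each entry of $G$. So, given the entries outside the $K$-corner, $F(0)$ is a polynomial in the real coordinates of the corner.

Setting the corner to zero replaces $\Psi^\pm$ by their conditional expectations. By the backward martingale theorem, these tend to $\mathbb E_G\Psi^\pm$ as $K\to\infty$. Since $\mathbb E_G\Psi^\pm_{\emptyset J}=\mathbf 1_{J=O}$, the constant term of the polynomial tends to $1$ in probability. A non-zero polynomial vanishes with Gaussian probability zero, so $\mathbb P(F(0)=0)=0$. ∎

## 8. Stability of the row recursion

In this section we consider the model (2.1) with $a_N:=M\varepsilon\to\infty$. We put
$$h_n=a_N+\tau^2n,\qquad n_0=\lceil a_N^{2/3}\rceil,\qquad t=\|\Pi_2\Pi_1\|^2,\qquad T=A_1^+(A_2^+)^*.$$
Note that $h_n\ge n$ and $\Pi_1T=T\Pi_2=0$. By (5.1),
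$$T'=T-\frac{\xi_1x_1T}{d_1}-\frac{Tx_2^*\xi_2^*}{d_2}+\frac{\varsigma\,\xi_1\xi_2^*}{d_1d_2},\qquad \varsigma=1+x_1Tx_2^*.\tag{8.1}$$

### 8.1 The overlap of the two kernels

**Lemma 8.1.** *For all $n$, we have $n^2/t=\tau^2n+a_N\big(1+O_\prec(n^{-1/2})\big)$.*

*Proof.* When $\tau$ is close to one, we must also control the small quantity $\sigma=n-t$. Put $\gamma=n-\tau t$, so that $\sigma\le\gamma\le n$. From (5.1),
$$t'=t-\frac{\|\Pi_2\xi_1\|^2}{d_1}-\frac{\|\Pi_1\xi_2\|^2}{d_2}+\frac{|\xi_2^*\xi_1|^2}{d_1d_2},$$
$$\sigma'=\sigma-\frac{\|\Pi_2^\perp\xi_1\|^2}{d_1}-\frac{\|\Pi_1^\perp\xi_2\|^2}{d_2}+\frac{\|\xi_1-\xi_2\|^2}{d_2}-\frac{|\xi_1^*(\xi_1-\xi_2)|^2}{d_1d_2}.$$
Regard $\xi_1$ and $\xi_1-\xi_2$ as functions of the new rows of $P,Q$. The first is given by a matrix of operator norm one. The second is given by a matrix of Hilbert–Schmidt norm $\sqrt{2\gamma}$. So (5.3) gives
$$\xi_1^*(\xi_1-\xi_2)=\gamma+O_*(\sqrt\gamma),\qquad \xi_2^*\xi_1=\tau t+O_*(\sqrt t).$$
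It follows that
$$t'=t+\frac{\psi_t}n+O_\prec(tn^{-3/2}),\qquad \sigma'=\sigma+\frac{\psi_\sigma}n+O_\prec(\gamma n^{-3/2}),$$
where $\psi_t=O_*(t)$, $\psi_\sigma=O_*(\gamma)$, and
$$\mathbb E_n\psi_t=-2t+\tau^2t^2/n,\qquad \mathbb E_n\psi_\sigma=-2\sigma+n-\tau^2t^2/n.$$
In particular, $t>0$ with high probability.

Put $y=n\sigma/t$ and $\chi=y+\varepsilon n=n^2/t-\tau^2n$. Then $n\gamma/t=y+(1-\tau)n\le\chi$. Expanding $(n-1)\sigma'/t'$, we find
$$\chi'=\chi+\frac1n\Big(\frac nt\psi_\sigma-\frac yt\psi_t-y-\varepsilon n\Big)+O_\prec(\chi n^{-3/2}).$$
The bracket is $O_*(\chi)$. Its conditional mean is
$$n^2/t-y-\tau^2(t+\sigma)-\varepsilon n=0.$$
Since $\chi_M=a_N$, Lemma 5.1 with $\kappa=0$ finishes the proof. ∎

**Lemma 8.2.** *Put $\phi=1+\tau\operatorname{Tr}T$. For $n\ge n_0$,*
$$\phi=\frac M{h_n}\big(1+O_\prec(n^{-1/4})\big),\qquad n^2\|T\|^2=\frac{M(M-n)}{h_n}\big(1+O_\prec(n^{-1/4})\big).$$

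*Proof.* The four terms of (8.1) are orthogonal, so
$$\|T'\|^2=\|T\|^2+\frac{\|x_1T\|^2}{d_1}+\frac{\|Tx_2^*\|^2}{d_2}+\frac{|\varsigma|^2}{d_1d_2}.\tag{8.2}$$
Lemma 5.1 with $\kappa=2$ gives
$$n^2\|T\|^2=\big(1+O_\prec(n^{-1/2})\big)\sum_{k>n}|\varsigma_k|^2.\tag{8.3}$$

We have $\varsigma=\phi+O_*(\|T\|)$. The forms $x_1T\xi_1$ and $\xi_2^*Tx_2^*$ are centered, because $\Pi_1T=T\Pi_2=0$. Taking the trace in (8.1) therefore gives
$$\phi'=\Big(1+\frac{\tau^2t}{n^2}\Big)\phi+O_\prec\Big(\frac{\|T\|}n+\frac{|\phi|}{n^{3/2}}\Big).$$
By Lemma 8.1 and $h_{n-1}=h_n-\tau^2$, this becomes
$$h_{n-1}\phi'=h_n\phi+O_\prec\Big(\frac{h_n\|T\|}n+\frac{h_n|\phi|}{n^{3/2}}\Big).\tag{8.4}$$

We work on the event that these estimates hold for all larger indices, with a small exponent $\delta$, and argue by downward induction. Assume that
$$|\phi_k|\le\frac{2M}{h_k},\qquad k^2\|T_k\|^2\le\frac{2M^2}{h_k}\qquad\text{for all }k>n.$$
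For $k\ge n_0$ we have $h_k\le2k^{3/2}$, and so $\|T_k\|\le2k^{-1/4}M/h_k$.

Summing (8.4) from $h_M\phi_M=M$ gives the estimate on $\phi$, at $n$ and at every larger index. Hence $\varsigma_k=(M/h_k)(1+O(k^{\delta-1/4}))$. The estimate on $T$ follows from (8.3) and the identity
$$\sum_{k=n+1}^M\frac1{h_kh_{k-1}}=\frac{M-n}{Mh_n}.$$
For large $n$, the two estimates imply the induction hypothesis at $n$. ∎

### 8.2 An exact recursion for analytic functions

Fix $r\ge1$ and write $z=\varepsilon w$. Let $\mathcal H$ be the Hilbert space of power series $f=\sum f_kw^k$ with
$$\|f\|^2=\sum_k(1+k)^2r^{2k}|f_k|^2<\infty.$$
We have $\sup_{|w|\le r}|f|\le\sum r^k|f_k|\le C\|f\|$, and Young's inequality gives $\|fg\|\le C\|f\|\|g\|$. Matrices over $\mathcal H$ carry the corresponding Hilbert–Schmidt norm, which is submultiplicative up to a constant.

For $n\le n_0$ put $\lambda=n/\sqrt{a_N}$, so that $\lambda\le2n^{1/4}$. Define, at first as formal power series,
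$$R=zT(1-zT)^{-1},\qquad Z=\begin{pmatrix}R\Pi_1&\lambda R\\\lambda^{-1}\Pi_2(1+R)\Pi_1&\Pi_2R\end{pmatrix}.$$
The blocks satisfy
$$\Pi_1Z_{1j}=0,\qquad \Pi_2Z_{2j}=Z_{2j},\qquad Z_{i1}\Pi_1=Z_{i1},\qquad Z_{i2}\Pi_2=0.\tag{8.5}$$
In particular, $Z^2=0$. We will compare $Z$ with
$$Z^0=\begin{pmatrix}0&w\Theta_1\\\Theta_2&0\end{pmatrix},\qquad \Theta_1=\lambda\varepsilon T,\qquad \Theta_2=\lambda^{-1}\Pi_2\Pi_1.$$

Let $\mathbf x=\operatorname{diag}(x_1,x_2)$, a $2\times2M$ matrix, and put
$$\mathbf r=\mathbf xZ,\qquad \mathbf c=Z\mathbf x^*,\qquad \mathbf m=\begin{pmatrix}d_1&\lambda z\\0&d_2\end{pmatrix}+\mathbf xZ\mathbf x^*,\qquad \widetilde Z=Z-\mathbf c\,\mathbf m^{-1}\mathbf r.$$
All of these are regarded as $2\times2$ block matrices.

**Lemma 8.3 (One step).** *With $\lambda,\Pi_1,\Pi_2$ taken at time $n$,*
$$\begin{aligned}
R'\Pi_1&=\widetilde Z_{11}-\xi_1(\mathbf m^{-1}\mathbf r)_{11},\\
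\lambda R'&=\widetilde Z_{12}-\xi_1(\mathbf m^{-1}\mathbf r)_{12}-(\mathbf c\,\mathbf m^{-1})_{12}\,\xi_2^*-(\mathbf m^{-1})_{12}\,\xi_1\xi_2^*,\\
\lambda^{-1}\Pi_2(1+R')\Pi_1&=\widetilde Z_{21},\\
\Pi_2R'&=\widetilde Z_{22}-(\mathbf c\,\mathbf m^{-1})_{22}\,\xi_2^*.
\end{aligned}\tag{8.6}$$
*In each line the summands are orthogonal.*

*Proof.* Equation (8.1) can be written as
$$T'=T-[\xi_1,\ Tx_2^*]\begin{pmatrix}d_1&\varsigma\\0&d_2\end{pmatrix}^{-1}\begin{pmatrix}x_1T\\\xi_2^*\end{pmatrix}.$$
Woodbury's identity for $1+R'=(1-zT')^{-1}$ then gives
$$R'=R-[(1+R)\xi_1,\ Rx_2^*]\begin{pmatrix}d_1+x_1R\xi_1&z+x_1Rx_2^*\\\xi_2^*(1+R)\xi_1&d_2+\xi_2^*Rx_2^*\end{pmatrix}^{-1}\begin{pmatrix}x_1R\\\xi_2^*(1+R)\end{pmatrix}.$$
Conjugation by $\operatorname{diag}(\lambda,1)$ turns the matrix being inverted into $\mathbf m$. This gives the second line of (8.6). The other lines follow by multiplying the last display by the projections. Orthogonality follows from (8.5). ∎

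### 8.3 The stability estimate

**Proposition 8.4.** *For $n\le n_0$, with high probability $Z$ has entries in $\mathcal H$ and $\|\tau\operatorname{Tr}Z_{12}\|\le n^{1/3}$. Moreover, for $i=1,2$,*
$$\|Z-Z^0\|^2+\big|\|\Theta_i\|^2-1\big|+\|\Theta_i\Theta_i^*\|^2\prec n^{-1/4}.\tag{8.7}$$

*Proof.* **Induction basis.** Let $n=n_0$, so that $\lambda\ge n^{1/4}$. Lemmas 8.1 and 8.2 give $\|\Theta_i\|^2=1+O_\prec(n^{-1/4})$. Hence $\|zT\|\le C/\lambda$ with high probability. The series for $R$ then converges in $\mathcal H$, and $\|Z-Z^0\|\le C/\lambda$.

We also have
$$\tau\operatorname{Tr}R=w\varepsilon(\phi-1)+\tau\operatorname{Tr}(zTR)=O(1).$$
Finally, $\|\Theta_2\|_{op}\le1/\lambda$, and Lemma 6.1 gives $\|\Theta_1\|_{op}\prec\lambda\varepsilon M/n^2=1/\lambda$. So the proposition holds at $n_0$.

**Bounds for one step.** Let $\mathcal G_n\in\mathcal F_n$ be the event that $A_1,A_2$ have full rank and
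$$\|Z\|\le2r+2,\qquad \|\tau\operatorname{Tr}Z_{12}\|\le n^{1/3}.$$
Until the last part of the proof, all estimates are on $\mathcal G_n$.

By (5.3), $\mathbf r$, $\mathbf c$ and the centered part of $\mathbf xZ\mathbf x^*$ are $O_*(1)$. The diagonal entries of $\mathbb E_n\mathbf xZ\mathbf x^*$ vanish by (8.5). Its other entries are $\tau\operatorname{Tr}Z_{12}$ and
$$\tau\operatorname{Tr}Z_{21}=\tau\lambda\operatorname{Tr}(Z_{21}\Theta_2^*)=O(n^{1/4}).$$
Therefore $\mathbf xZ\mathbf x^*\prec n^{1/3}$. A Neumann series in $\mathcal H$ gives
$$\mathbf m^{-1}=\frac In+O_\prec(n^{-3/2}),\qquad (\mathbf m^{-1})_{12}\prec n^{-5/3}.\tag{8.8}$$
Consequently,
$$\mathbf x\widetilde Z=\mathbf r+O_\prec(n^{-2/3}),\qquad \widetilde Z\mathbf x^*=\mathbf c+O_\prec(n^{-2/3}),\qquad \mathbf x\widetilde Z\mathbf x^*\prec n^{1/3}.\tag{8.9}$$

**The norms of the blocks.** We pass from (8.6) to $Z'$ by changing $\lambda$ to $\lambda(1-1/n)$ and $\Pi_i$ to $\Pi_i-\xi_i\xi_i^*/d_i$. Pythagoras' theorem gives
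$$(1-\tfrac1n)^{-2}\|Z'_{12}\|^2=\|\widetilde Z_{12}\|^2+d_1\|(\mathbf m^{-1}\mathbf r)_{12}\|^2+d_2\|(\mathbf c\,\mathbf m^{-1})_{12}\|^2+d_1d_2\|(\mathbf m^{-1})_{12}\|^2,$$
$$(1-\tfrac1n)^{2}\|Z'_{21}\|^2=\|\widetilde Z_{21}\|^2-\frac{\|x_2\widetilde Z_{21}\|^2}{d_2}-\frac{\|\widetilde Z_{21}x_1^*\|^2}{d_1}+\frac{\|x_2\widetilde Z_{21}x_1^*\|^2}{d_1d_2},$$
$$\|Z'_{11}\|^2=\|\widetilde Z_{11}\|^2+d_1\|(\mathbf m^{-1}\mathbf r)_{11}\|^2-\frac{\|\widetilde Z_{11}x_1^*\|^2}{d_1}-\|(\mathbf m^{-1}\mathbf xZ\mathbf x^*)_{11}\|^2.$$
The formula for $Z_{22}'$ is symmetric to the last one.

Put $e_1=1$ and $e_2=-1$. By (8.8) and (8.9), all four cases read
$$\|Z'_{ij}\|^2=\|Z_{ij}\|^2+\frac{\zeta_{ij}}n+O_\prec(n^{-4/3}),\tag{8.10}$$
where
$$\zeta_{ij}=e_i\big(\|\mathbf r_{ij}\|^2-\|Z_{ij}\|^2\big)-e_j\big(\|\mathbf c_{ij}\|^2-\|Z_{ij}\|^2\big)-2\operatorname{Re}\langle Z_{ij},(\mathbf c\mathbf r)_{ij}\rangle.$$
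This variable is $O_*(1)$. Its first two terms are centered. So is the third, because $\mathbb E_n\mathbf c\mathbf r=Z^2=0$.

**The trace.** Taking the trace in the second line of (8.6) gives
$$\lambda\operatorname{Tr}(R'-R)=-\operatorname{Tr}(\mathbf c\,\mathbf m^{-1}\mathbf r)_{12}-\lambda\sum_i(\mathbf m^{-1})_{ii}\,x_iZ_{ii}x_i^*-\lambda(\mathbf m^{-1})_{12}\,x_2(2Z_{21}-\Theta_2)x_1^*.$$
By (8.8),
$$\operatorname{Tr}(R'-R)\prec\frac{1+\lambda^{-1}}n.\tag{8.11}$$

**The fourth powers.** Put $g_i=\|\Theta_i\Theta_i^*\|^2$. By (8.1), in suitable orthonormal bases $\lambda\varepsilon T'$ is obtained by bordering $\Theta_1$. The new row is $-x_1\Theta_1/\sqrt{d_1}$ and the new column is $-\Theta_1x_2^*/\sqrt{d_2}$. The corner is $O_\prec(n^{-2/3})$, since $\lambda\varepsilon\varsigma$ is the coefficient of $w$ in $\mathbf m_{12}$. Multiplying out,
$$(1-\tfrac1n)^{-4}g_1'=g_1+\frac2n\big(\|x_1\Theta_1\Theta_1^*\|^2+\|\Theta_1^*\Theta_1x_2^*\|^2\big)+O_\prec(n^{-4/3}).$$

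For $g_2$, put $q_i=\xi_i\xi_i^*/d_i$ and expand $\operatorname{Tr}[((1-q_2)\Theta_2(1-q_1)\Theta_2^*)^2]$. A term containing at least two of the $q_i$ is a product of at least two scalar factors, each $O_\prec(n^{-2/3})$. Therefore
$$(1-\tfrac1n)^4g_2'=g_2-\frac2n\big(\|x_2\Theta_2\Theta_2^*\|^2+\|\Theta_2^*\Theta_2x_1^*\|^2\big)+O_\prec(n^{-4/3}).$$
Each squared norm in the two brackets has conditional mean $g_i$. So $g_1$ and $g_2$ also satisfy recursions of the form (8.10), with centered increments.

**Closing the induction.** Multiply the centered increments at time $k$ by $\mathbf 1_{\mathcal G_k}$ and apply (5.4). With high probability, the following then holds for all indices from $n_0$ down to the given one.

Suppose that $\mathcal G_k$ holds for $n<k\le n_0$. Then $\|Z_{ij}\|^2$ and $g_i$ at time $n$ differ from their values at $n_0$ by $O(n^{\delta-1/3})$. As $\|w\|=2r$, the squared norms of $Z_{11},Z_{12},Z_{21},Z_{22}$ are
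$$0,\quad4r^2,\quad1,\quad0,\qquad\text{up to }O(n^{\delta-1/4}).\tag{8.12}$$
Summing (8.11), and using $a_N\ge(n/2)^{3/2}$, we also get
$$\|\tau\operatorname{Tr}Z_{12}\|\le C\big(n^\delta+n\,a_N^{\delta-1/2}\big)\le Cn^{1/4+3\delta/2}.$$
For small $\delta$ and large $n$, these bounds imply $\mathcal G_n$. Hence $\mathcal G_n$ holds with high probability, together with (8.12) and the required bound on $g_i$.

Lemma 8.1 gives $\|\Theta_2\|^2=1+O_\prec(n^{-1/2})$. Applying Lemma 5.1 to (8.2) between $n_0$ and $n$, and dropping the non-negative source, gives $\|\Theta_1\|^2\ge1-O_\prec(n^{-1/4})$. Different powers of $w$ are orthogonal in $\mathcal H$, so
$$\|Z_{12}\|^2=4r^2\|\Theta_1\|^2+\|Z_{12}-w\Theta_1\|^2,\qquad \|Z_{21}\|^2=\|\Theta_2\|^2+\|Z_{21}-\Theta_2\|^2.$$
Comparing with (8.12) proves (8.7). ∎

## 9. Universality results

We need one more lemma, which concerns Gaussian matrices.

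**Lemma 9.1.** *Let $\Gamma_1,\Gamma_2$ be independent standard Gaussian $(n-\nu)\times n$ matrices over $\mathbb F$. Let $Y(w)$ be an analytic matrix function on $|w|<r$. Let $D_1,D_2$ be square matrices over $\mathbb F$, of sizes $n-\nu$ and $n$. Assume that $(Y,D_1,D_2)$ is independent of $(\Gamma_1,\Gamma_2)$ and that, in probability as $n\to\infty$,*
$$\frac1n\sup_{|w|<r}\Big\|Y(w)-\begin{pmatrix}0&wD_1\\D_2&0\end{pmatrix}\Big\|^2\to0,\qquad \frac{\|D_i\|^2}n\to1,\qquad \frac{\|D_i\|_{op}^2}n\to0.\tag{9.1}$$
*Then, up to a non-zero factor independent of $w$, the function $\det(\operatorname{diag}(\Gamma_1,\Gamma_2^*)+Y(w))$ converges in distribution, locally uniformly, to a random entire function $F_\infty$. The law of $F_\infty$ depends only on $\beta,\nu$, and $F_\infty(0)\ne0$ almost surely.*

*Proof.* By conditioning, we may take $Y,D_1,D_2$ deterministic. Multiply the matrix by $\sqrt n$ and pass to the singular bases of $\Gamma_1,\Gamma_2$. The four changes of basis can be taken to be independent Haar matrices, independent of the singular values.

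After reordering, the matrix is $\operatorname{diag}(0_\nu,s^{(1)},s^{(2)})+\widehat Y$, where $s^{(i)}$ lists the singular values of $\sqrt n\,\Gamma_i$. Call the three index sets $O,\mathcal I_1,\mathcal I_2$. The determinant divided by the product of the singular values is
$$\sum_{L\subset\mathcal I_1\sqcup\mathcal I_2}s_L^{-1}\det\widehat Y[O\cup L,O\cup L].\tag{9.2}$$

The law of $\widehat Y$ is invariant under signed permutations within each of the original block rows and block columns. The signs make the minors in (9.2) orthogonal.

The squared moduli of all minors of order $k$ sum to at most $\|\widehat Y\|^{2k}/k!\le(Cn^2)^k/k!$. The permutations give at least $((n-\nu)/k)^{2k}$ minors with the same second moment as a given one. So this second moment is at most $C^kk!$.

The proof of Proposition 6.3(2) applies to the union of the two lists. It shows that (9.2) is approximated by keeping the $K$ smallest singular values of each matrix. By Cauchy's formula, the approximation is locally uniform in $w$.

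In a fixed block of $\widehat Y$, the error in (9.1) contributes $o(1)$ in $L^2$. The first $K$ columns of a Haar matrix have the law of $G(G^*G)^{-1/2}$, where $G$ is Gaussian and $G^*G/n\to I$. So a fixed block of the rotated matrix $\sqrt nD_i$ is asymptotic to $G^*D_i\widetilde G/\sqrt n$, with $G,\widetilde G$ independent. Given $\widetilde G$, its rows are independent and Gaussian, with covariance $\widetilde G^*D_i^*D_i\widetilde G/n$. By (5.3) and (9.1), this covariance tends to $I$.

Thus $\widehat Y$ converges entrywise to the following array:

- $wG_1$ in the rows $\mathcal I_1$ and the columns $\mathcal I_2$;
- $G_2$ in the rows $O\cup\mathcal I_2$ and the columns $O\cup\mathcal I_1$;
- zero elsewhere.

Here $G_1,G_2$ are independent standard Gaussian arrays. Define $F_\infty$ by (9.2), using this array and two independent hard-edge sequences. The same tail bound shows that the series converges in probability on every disc. Finally, $F_\infty(0)=\det G_2[O,O]$, which is non-zero almost surely. ∎

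**Proof of Theorems 4.1 and 4.2.** By Hurwitz's theorem, the configuration of zeros is continuous at every analytic function which is not identically zero. For $a<\infty$, convergence therefore follows from Proposition 7.2 with $p=0$. If $a=0$, then $F(w)=\prod_i(1-w/\mathfrak s_i^2)$, which identifies the limit.

Now let $a=\infty$. Fix $r$ and a large $n$. Let $\mathcal E_n\in\mathcal F_n$ be the event on which:

- $\mathcal G_k$ holds and the left side of (8.7) is at most $k^{-1/5}$, for all $k\in[n,n_0]$;
- the diagonal entries of $\Pi_1$ and $\Pi_2$ at time $n$ are at most $3N^{-1/2}$.

By Proposition 8.4 and (6.1), $\lim_{n}\limsup_N\mathbb P(\mathcal E_n^c)=0$. We condition on $\mathcal E_n$.

*Step 1: reduction to bounded dimension.* Up to sign, $\det(X_1X_2^*-z)$ is the determinant of the map
$$(v,u)\mapsto(X_1v-zu,\ X_2^*u-v).$$
Write $v=A_1^+v_A+V_1v_B$, and split $u=(u_A,u_B)$ according to the rows of $A$ and $B$. Apply the invertible matrix $[A_2^+,V_2]^*$ to the second component.

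The block belonging to $(v_A,u_A)$ has determinant $\det(1-zT)$. This does not vanish for $|w|\le r$, because $R$ converges there. The corresponding equations are
$$v_A=zu_A,\qquad u_A=(A_2^+)^*(v-B_2^*u_B).$$
They give $v-B_2^*u_B=(1+R)(V_1v_B-B_2^*u_B)$. Up to signs of block rows and columns, the Schur complement is therefore
$$\begin{pmatrix}\Gamma_1+B_1RV_1&z+B_1RB_2^*\\V_2^*(1+R)V_1&\Gamma_2^*+V_2^*RB_2^*\end{pmatrix}.$$
Multiply its first block row by $\lambda/\sqrt n$ and its first block column by $\sqrt n/\lambda$. We conclude that, in $|w|<r$ and with multiplicities, $\Xi_N$ consists of the zeros of $\det(\operatorname{diag}(\Gamma_1,\Gamma_2^*)+Y)$, where
$$Y=\begin{pmatrix}B_1Z_{11}V_1&n^{-1/2}(\lambda z+B_1Z_{12}B_2^*)\\n^{1/2}V_2^*Z_{21}V_1&V_2^*Z_{22}B_2^*\end{pmatrix}.$$
We put $D_1=n^{-1/2}B_1\Theta_1B_2^*$ and $D_2=n^{1/2}V_2^*\Theta_2V_1$.

*Step 2: the limit $N\to\infty$ with $n$ fixed.* The variables $(\Gamma_1,\Gamma_2,Y,D_1,D_2)$ have bounded second moments, with $Y$ measured in $\mathcal H$. By Montel's theorem they are tight for locally uniform convergence. From any subsequence of $N$, we extract one along which they converge for every large $n$.

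For fixed $n$ we have $\lambda\to0$. So the matrices
$$\Pi_2\Pi_1=\lambda\Theta_2,\quad Z_{12}\Pi_1=\lambda Z_{11},\quad \Pi_2Z_{12}=\lambda Z_{22},\quad \Pi_2Z_{11}=Z_{22}\Pi_1=\lambda(Z_{21}-\Theta_2)\tag{9.3}$$
all tend to zero.

For each $w$ and each fixed $k>n$, the matrix $R_n-R_k$ has rank at most $2(k-n)$, while $\lambda_n\|R_k\|\le Cn/k$. Thus $Z_{12}(w)$ satisfies the rank condition of Lemma 5.2.

We apply that lemma conditionally on $\mathcal F_n$, with $\omega$ listing the last $n-\nu$ rows of $P$ and $Q$. The forms $\omega v$ are the entries of $\Gamma_1,\Gamma_2$. The other forms are the random entries of $Y$ at finitely many points $w$. The orthogonality assumptions are (8.5) and (9.3).

It follows that, in the limit, $\Gamma_1$ and $\Gamma_2$ are standard Gaussian and independent of $Y$. They are independent of each other, since $V_2^*V_1\to0$. The limits of $D_1,D_2$ are Taylor coefficients of $Y$, so they are independent of $(\Gamma_1,\Gamma_2)$ as well.

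*Step 3: the limit $n\to\infty$.* We check (9.1) for these limiting variables. For an $\mathcal F_n$-measurable matrix $S$, (5.3) gives
$$\mathbb E_n\|B_iS\|^2\le n\|S\|^2,\qquad \mathbb E_n\|B_1SB_2^*\|^2\le Cn^2\|S\|^2+n\|\tau\operatorname{Tr}S\|^2.$$
Together with Proposition 8.4, these prove the first condition. The conditions on $D_2$ follow directly from (8.7).

For $D_1$, the diagonal of $B_1\Theta_1B_2^*$ has expected squared norm $O(n^{5/3})$ and can be ignored. Let $U$ be the off-diagonal part. Its entries have second moment $\|\Theta_1\|^2$ and bounded higher moments. Entries with disjoint pairs of indices are independent. Hence $\|U\|^2/n^2\to1$ in probability.

In $\mathbb E_n\operatorname{Tr}(UU^*)^2$, every term with four distinct indices equals $\|\Theta_1\Theta_1^*\|^2$. The other terms sum to $O(n^3)$. So $\mathbb E_n\|U\|_{op}^4=o(n^4)$, and (9.1) holds.

We can now apply Lemma 9.1. In particular, the probability that the limiting determinant of Step 2 vanishes identically tends to zero as $n\to\infty$. Apply Hurwitz's theorem first as $N\to\infty$ and then as $n\to\infty$. It shows that $\Xi_N$ converges in $|w|<r$ to the zeros of $F_\infty$. The limit does not depend on the subsequence, and $r$ is arbitrary.

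*Step 4: the kernels.* For $\beta=2$ it remains to compute the limit for Gaussian entries. We recall this known computation [5, 14], including the case of varying $\tau$.

For $0<a<\infty$, insert $z=w/N$ in (3.1). The Mehler–Heine formula $L_j^\nu(x/j)/j^\nu\to j_\nu(x)$ [13] turns the sum into a Riemann sum for $\mathsf K_a$.

For $a=\infty$, insert $z=\varepsilon w$. The Hardy–Hille formula [13] reads
$$\varepsilon^{\nu+1}\sum_{j\ge0}\frac{j!\,\tau^{2j}}{(j+\nu)!}L_j^\nu\Big(\frac{\varepsilon w}\tau\Big)L_j^\nu\Big(\frac{\varepsilon\bar w'}\tau\Big)=e^{-\tau(w+\bar w')}j_\nu(-w\bar w').$$
This gives $\mathsf K_\infty$, up to phases which cancel in determinants. The explicit series for $L_j^\nu$ and the bound $|w|^k/k!\le e^{8|w|}8^{-k}$ show that
$$|\tau^jL_j^\nu(\varepsilon w/\tau)|\le\binom{j+\nu}je^{8|w|}(\tau+\varepsilon/8)^j\le C(j+1)^\nu e^{-3j\varepsilon/8}$$
for bounded $w$. So the terms with $j\ge N$ are negligible when $N\varepsilon\to\infty$.

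In both cases the sums converge locally uniformly, and the weights are dominated by a locally integrable function. The determinantal processes therefore converge. ∎

**Proof of Theorem 4.3.** Up to a deterministic positive factor, $\mathcal W_N$ equals
$$\widetilde{\mathcal W}_N=\prod_{f=1}^p\det\big((P+E)(P-E)^*-w_f/N\big),$$
where $w_f\to-m_f^2$. When $\Delta>0$, this is $\Delta^p\prod_fF_N(w_f)$. We will prove that
$$\frac{\mathbb E[\Phi(\Xi_N)\widetilde{\mathcal W}_N]}{\mathbb E\Delta^p}\longrightarrow\mathbb E\Big[\Phi(\text{zeros of }F)\prod_fF(-m_f^2)\Big],\tag{9.4}$$
where $F$ is the limit under $\mathbb P_p$ in Proposition 7.2. For this we need uniform integrability, and we must control the event $\Delta=0$.

*Step 1: a conditional moment bound.* Let $\Delta_L$ be the Gram determinant of the rows of $P$ outside $L$. Put
$$\mathcal T=\sum_{L\subset[N]}C_0^{|L|}\,|L|!\,N^{-|L|}\Delta_L,$$
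which equals $\Delta\mathcal S$ when $\Delta>0$. We claim that, for large $C_0$,
$$\mathbb E\big[|\widetilde{\mathcal W}_N|^2\,\big|\,P\big]\le C\,\mathcal T^{2p}.\tag{9.5}$$

Consider first the model (2.1). Let $\Psi_j$ be the part of $\Psi^\pm$ made of minors of order $j$. It is a multilinear polynomial of degree $j$ in the entries of $Q$. Iterating (5.2) gives the standard hypercontractive bound $\|\Psi_j\|_{L^q}\le C_q^j\|\Psi_j\|_{L^2}$, cf. [11].

Only sets with $|L|\ge j$ contribute to $\Psi_j$. After enlarging $C_0$, the proof of (7.2) therefore bounds the conditional $L^{4p}$ norm of $\|\Psi^\pm\|_r$ by $C\mathcal S^{1/2}$. Hölder's inequality gives (9.5) for $\Delta>0$, and continuity extends it to $\Delta=0$.

Now let $P$ be Gaussian and $E$ deterministic. For this bound we randomize $E$ as $UE$, where $U$ is the polar factor of an independent $N\times N$ Gaussian matrix $G$. This preserves the joint law of $(\Delta,\mathcal T,\widetilde{\mathcal W}_N)$.

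By invariance, $\mathbb E[\wedge^jG\mid U]=c_j\wedge^jU$. The inequality of arithmetic and geometric means and Jensen's inequality give
$$c_j\ge\mathbb E|\det G|^{j/N}\ge\exp\big(\tfrac jN\mathbb E\log|\det G|\big)\ge(c\sqrt N)^j.$$
So replacing $\sqrt NUE$ by $GE$ in $\Psi_j$ costs at most a factor $C^j$ in $L^q$. The resulting polynomial is multilinear in $G$. Its $L^2$ norm is at most $\|E\|_{op}^j$ times the norm obtained from a standard Gaussian $N\times M$ matrix. Hence (9.5) follows as before.

*Step 2: uniform integrability.* We show that
$$\lim_{\theta\to\infty}\limsup_{N\to\infty}\frac{\mathbb E[\mathcal T^p;\ \mathcal T>\theta\Delta]}{\mathbb E\Delta^p}=0.\tag{9.6}$$
Let $|L|=k$. The conditional mean of $\Delta$, given the rows outside $L$, is at least $k!\,\Delta_L$. Thus
$$\|\Delta_L\|_{L^p}\le\|\Delta\|_{L^p}/k!.$$
The sets of size $k$ therefore contribute at most $C_0^k\|\Delta\|_{L^p}/k!$ to $\|\mathcal T\|_{L^p}$, and this is summable in $k$.

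Now fix $k$ and reveal the rows in $L$ last. When $\Delta_L>0$, we have $\Delta/\Delta_L=\det\Gamma\Gamma^*$ for a $k\times(k+\nu)$ matrix $\Gamma$. By (6.1), the conditional law of $\Gamma$ tends to the Gaussian law, uniformly in $L$ and outside a negligible event. That event can be ignored by the moment bound in Lemma 6.2. Hence
$$\lim_{\theta\to\infty}\limsup_{N\to\infty}\max_{|L|=k}\frac{\|(\Delta_L-\theta\Delta)_+\|_{L^p}}{\|\Delta\|_{L^p}}=0.$$
Summing over $k$, we get the same statement with $\mathcal T$ in place of $\Delta_L$. On the event $\mathcal T>2\theta\Delta$ we have $\mathcal T\le2(\mathcal T-\theta\Delta)_+$, which proves (9.6).

By (9.5) and (9.6), the event $\Delta=0$ does not contribute to (9.4), and $\prod_fF_N(w_f)$ is uniformly integrable under $\mathbb P_p$. So (9.4) follows from Proposition 7.2.

*Step 3: the denominator.* It remains to show that the limit in (9.4) is non-zero for $\Phi=1$. We may use the model (2.1) with Gaussian entries.

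By Cauchy–Binet, $\mathcal W_N$ is a sum of terms $g(X_1)\overline{g(X_2)}$, where each $g$ is a polynomial of degree at most $Np$. The matrices $X_1,X_2$ are standard Gaussian with correlation $\tau$. The Hermite expansion [8] then gives
$$\mathbb Eg(X_1)\overline{g(X_2)}\ge\tau^{Np}\,\mathbb E|g(P)|^2.$$
Summing over $g$, we obtain
$$\mathbb E\widetilde{\mathcal W}_N\ge\mathbb E\mathcal W_N\ge\tau^{Np}\,\mathbb E\prod_f\det(PP^*+m_f^2/N)\ge\tau^{Np}\,\mathbb E\Delta^p.$$
Since $\tau^{Np}\to e^{-ap/2}>0$, we may divide (9.4) by its value for $\Phi=1$. This proves the theorem. ∎

## 10. Conclusion

### 10.1 Overview

For fixed $\nu$, the microscopic spectrum of a correlated covariance matrix at the origin is determined by the symmetry class and by the single number $a=\lim N(1-\tau^2)$. At weak non-Hermiticity, a deterministic chemical potential leads to the same limit. The models of Stephanov and Osborn then agree both with and without dynamical quarks.

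### 10.2 Further directions

We prove convergence in distribution, not pointwise convergence of correlation functions, and we assume moments of all orders. The symmetry of the entries in Theorem 4.2 is used only to randomize $E$, and we expect that it can be removed.

The method uses the fact that the unrevealed rows are centered at the origin. The bulk, the boundary, and the multi-critical point of [2], where $\nu$ is proportional to $N$, are not treated here.
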